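\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Incompressible Limit of Porous Medium Flow with a $BV$ Drift\\ of Arbitrary Orientation on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

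\begin{abstract}
We study the limit, as $m\to\infty$, of sign-changing solutions of $\partial_tu-\Delta u^m+\nabla\cdot(uV)=f$ in a bounded Lipschitz domain with Dirichlet boundary condition. We assume only that $V\in L^2_{t,x}\cap L^1_tBV_x$ and $\nabla\cdot V\in L^1_{t,x}$. In particular, $V$ need not point outward. For arbitrary $L^1$ data, the density, the pressure and the gradients of the truncated pressure converge strongly. The limit is the unique entropy solution of the Hele-Shaw problem with drift, after an initial layer which does not depend on $V$ or $f$. Two counterexamples show that the result fails if $\nabla\cdot V$ is only a nonnegative measure, or if the $BV$ norm of $V$ is only weak-$L^1$ in time.

\medskip\noindent\textbf{MSC2020:} 35K65, 35B25, 35A02, 35R35, 76D27.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. We write $r^m=|r|^{m-1}r$ and consider the graphs
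\[
\Gamma_m=\{(u,p):p=u^m\}\quad(2\le m<\infty),\qquad \Gamma_\infty=\{(u,p):u\in\sign(p)\},
\]
where $\sign(0)=[-1,1]$. This paper concerns the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu-\Delta p+\nabla\cdot(uV)=f,\quad (u,p)\in\Gamma_m\quad&\text{in }Q,\\
p=0&\text{on }\Sigma,\\
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
For finite $m$ this is the porous medium equation with drift. For $m=\infty$ it is a two-phase Hele-Shaw problem, in which the pressure $p$ enforces the constraint $|u|\le1$. Both are used to model crowds and growing tissues.

Igbida \cite{I1} showed that the solutions for finite $m$ converge in $\C([0,T);L^1(\Omega))$ to the solution for $m=\infty$. His theorem assumes that $|u_0|\le1$, that $V\in W^{1,2}(\Omega)^N$ is independent of time with bounded divergence, and that $V$ points outward in a whole neighbourhood of $\partial\Omega$. The proof rests on a $BV_{loc}$ estimate, which is established there for Lipschitz fields with $\nabla\cdot V\in W^{1,2}_{loc}$.

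We remove the condition at the boundary, the bound on the divergence and the restriction on $u_0$. We also allow time-dependent $BV$ fields. The boundary is the main issue. Where $V$ points inward, weak solutions of the Hele-Shaw problem are not unique \cite{I2}, so one has to determine which of them the limit selects.

\subsection{Historical notes}

For $V=0$ and nonnegative data, the limit and its initial layer, the mesa, were described in \cite{CF,BBH}. Sign-changing data were treated in \cite{BI} by means of the time rescaling of \cite{BEG}. For nonnegative solutions and regular drifts, the limit was obtained by viscosity methods in \cite{KPW}, and through $BV$ and Aronson--B\'enilan type estimates in \cite{DS,Chu}. Rates of convergence are given in \cite{DDP,DMS}; we do not address rates here.

The works closest to ours are \cite{I1,I2,EIKM}. In \cite{I2}, weak solutions for $m=\infty$ are shown to be unique when $V\in W^{1,2}$ is autonomous, has bounded divergence and is outpointing. Rougher fields are listed there as an open question. The recent paper \cite{EIKM} extends the $BV_{loc}$ estimates to time-dependent drifts and general graphs. It still requires $V$ to be Lipschitz in space and outpointing near the Dirichlet boundary, and $\nabla\cdot V$ to have Sobolev regularity.

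We use no $BV$ estimate on the solutions. Compactness comes instead from a uniqueness theorem for Young measures, following \cite{DiP,EGH}. Its proof combines the doubling of variables of Kruzhkov and Carrillo \cite{Kr,Ca}, in the form of \cite{CP,BK}, with Carrillo's separation of the positive and negative parts at the boundary. The drift is handled by the commutator method of DiPerna--Lions and Ambrosio \cite{DL,Am}, with Alberti's choice of kernels. For the initial layer we adapt the rescaling of \cite{BEG,BI}. The convergence of the gradients uses an energy argument of the kind found in \cite{LX,I1}.

\subsection{Existence and uniqueness results}

Our only assumption on the drift is
\begin{equation}\tag{H}\label{H}
V\in L^2(Q)^N,\qquad \int_0^T|DV(t)|(\Omega)\,dt<\infty,\qquad d:=\nabla\cdot V\in L^1(Q).
\end{equation}
For example, every $V\in W^{1,2}(\Omega)^N$ satisfies \eqref{H}.

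\begin{definition}\label{dweak}
Let $m<\infty$. A \emph{weak solution} of \eqref{P} is a function $u$ such that $p=u^m\in L^2(0,T;H^1_0(\Omega))$, $uV\in L^2(Q)^N$, and the equation and initial condition hold in $\D'([0,T)\times\Omega)$.
\end{definition}

To cover $L^1$ data and $m=\infty$ we need a second notion. We parametrize $\Gamma_m$ by $v=u+p$, writing
\[
u=b(v),\qquad p=\varphi(v),\qquad\text{and we set}\quad \zeta(r)=\int_0^r\sqrt{\varphi'}.
\]
The functions $b,\varphi,\zeta$ depend on $m$. They are odd, nondecreasing and $1$-Lipschitz. Let $I_m$ be the range of $b$, that is, $\R$ if $m<\infty$ and $[-1,1]$ if $m=\infty$. Let $T_k$ be the truncation at the levels $\pm k$. Let $\mathcal P$ be the set of $\psi\in\C^1(\R)$ such that $\psi'$ is nonnegative and compactly supported. For $\psi\in\mathcal P$ put
\[
B_\psi(r)=\int_0^r\psi\,b',\qquad \Phi_\psi(r)=\int_0^r\psi\,\varphi',\qquad R_\psi(r)=b(r)\psi(r)-B_\psi(r)=\int_0^rb\,\psi'.
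\]

\begin{definition}\label{dent}
Let $2\le m\le\infty$, $u_0\in L^1(\Omega;I_m)$ and $f\in L^1(Q)$. An \emph{entropy solution} of \eqref{P} is a pair $(u,p)=(b(v),\varphi(v))$ such that $v\in L^1(Q)$, $\zeta(T_kv)\in L^2(0,T;H^1_0(\Omega))$ for all $k>0$, and
\begin{multline}\label{ent}
\iint_Q\psi'(v)|\nabla\zeta(v)|^2\xi\le\int_\Omega B_\psi(v_0)\xi(0)\\
+\iint_Q\Big\{B_\psi(v)(\partial_t\xi+V\cdot\nabla\xi)+\Phi_\psi(v)\Delta\xi+\big(f\psi(v)-R_\psi(v)d\big)\xi\Big\}
\end{multline}
for all $\psi\in\mathcal P$ and $0\le\xi\in\C_c^\infty([0,T)\times\R^N)$ such that $\psi(0)=0$ or $\operatorname{supp}\xi\subset[0,T)\times\Omega$. Here $b(v_0)=u_0$, and $B_\psi(v_0)$ depends only on $u_0$.
\end{definition}

Taking $\psi=\pm1$ gives the equation in the sense of distributions. Test functions that do not vanish on $\Sigma$ encode a boundary condition. With $\nu$ the outer normal, it reads formally
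\[
|u|\,V\cdot\nu+|\nabla p|\ge0\quad\text{on }\Sigma .
\]
This is automatic where $V\cdot\nu\ge0$. Elsewhere it says that no mass enters: either $u=0$, or the pressure gradient balances or exceeds the drift. For instance, let $m=\infty$, $\Omega=(0,2)$, $V=1$, $u_0=1$ and $f=0$. There are infinitely many distributional solutions \cite{I2}, and the entropy solution is $u=\one_{\{x>t\}}$, $p=0$.

We set $[r,s]_+=s\one_{\{r>0\}}+s^+\one_{\{r=0\}}$. This function is upper semicontinuous, and it is $1$-Lipschitz in $s$.

\begin{theorem}\label{twp}
Assume \eqref{H} and let $2\le m\le\infty$. For all $u_0\in L^1(\Omega;I_m)$ and $f\in L^1(Q)$, problem \eqref{P} has a unique entropy solution $(u,p)$, and $u\in\C([0,T];L^1(\Omega))$. Two entropy solutions satisfy
\begin{equation}\label{contr}
\int_\Omega(u_1-u_2)^+(t)\le\int_\Omega(u_{01}-u_{02})^++\int_0^t\!\!\int_\Omega[u_1-u_2,f_1-f_2]_+ .
\end{equation}
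If $m<\infty$, every weak solution is the entropy solution.
\end{theorem}

\subsection{Incompressible limit results}

We first describe the initial layer. Given $u_0\in L^\infty(\Omega)$, choose $s_0\in(0,1)$ with $s_0\|u_0\|_\infty\le1$. Let $(Z,q)$ be the entropy solution, with $q=0$ on the boundary, of
\begin{equation}\label{Z}
\partial_sZ-\Delta q=Z/s,\quad Z\in\sign(q)\quad\text{in }(s_0,1)\times\Omega,\qquad Z(s_0)=s_0u_0 .
\end{equation}
It exists and is unique by \eqref{contr} and Banach's fixed point theorem. Set $\M u_0=Z(1)$. We shall see that $\M u_0$ does not depend on $s_0$ and that $\M$ extends to a contraction of $L^1(\Omega)$. This is the layer of the problem without drift \cite{BI}. For $u_0\ge0$ it is the mesa of \cite{BBH}.

\begin{theorem}\label{tlim}
Assume \eqref{H}. Let $u_{0m}\to u_0$ in $L^1(\Omega)$ and $f_m\to f$ in $L^1(Q)$ as $m\to\infty$. Let $u_m$ be the entropy solution with exponent $m$ and data $u_{0m},f_m$. Let $(u,p)$ be the entropy solution with exponent $\infty$ and data $\M u_0,f$.
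\begin{enumerate}
\item For all $\tau\in(0,T)$ and $k>0$,
\[
\begin{array}{ll}
u_m\to u&\text{in }\C([\tau,T];L^1(\Omega)),\\
u_m^m\to p&\text{in }L^1((\tau,T)\times\Omega),\\
T_k(u_m^m)\to T_k(p)\quad&\text{strongly in }L^2(\tau,T;H^1_0(\Omega)).
\end{array}
\]
\item If $|u_0|\le1$, then $\M u_0=u_0$ and one can take $\tau=0$.
\item Suppose in addition that $d^-\in L^\infty(Q)$, and put $E_m=\frac1{m+1}\int_\Omega|u_{0m}|^{m+1}$. If $f_m\to f$ in $L^2(Q)$ and $E_m\to0$, then $u_m^m\to p$ strongly in $L^2(0,T;H^1_0(\Omega))$. If $\|f_m\|_2$ and $E_m$ are merely bounded, the convergence holds weakly.
\end{enumerate}
\end{theorem}

Item 3 needs more than $L^1$ data. Indeed, for $V=0$, $u_0=1$ and $0\le f\in L^1(\Omega)\setminus H^{-1}(\Omega)$, the limit pressure solves $-\Delta p=f$ and is not in $H^1_0(\Omega)$. Reaction terms are treated in Section \ref{sreac}.

It is natural to ask whether $BV$ regularity alone is enough, without any assumption on the divergence. It is not, and the integrability in time of the $BV$ norm cannot be dropped either.

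\begin{theorem}\label{tsharp}
Let $f=0$.
\begin{enumerate}
\item Let $\Omega=(-1,4)$, $T=2$ and $u_0=3/5$. There is a field $V$, nondecreasing in $x$, with $0\le V\le2$ and $V=0$ for $x<0$, such that no sequence of weak solutions $(u_m)_{m=2,3,\dots}$ converges in $L^1(Q)$.
\item Let $\Omega=(-1,2)^2$ and $T=1$. There are a datum $0\le u_0\le1/2$ and a bounded divergence-free field $V$, vanishing near $\Sigma$, with $|DV(t)|(\Omega)\le C/(1-t)$, such that no sequence of weak solutions $(u_m)_{m=2,3,\dots}$ converges in $L^1(\Omega)$ uniformly on $[0,1)$.
\end{enumerate}
\end{theorem}

The first field is bounded, has variation at most $2$ at each time, is outpointing, and has nonnegative divergence. It violates \eqref{H} only because its divergence is not a function. We do not know whether such an example can be independent of time. The second example is a variant of Depauw's construction \cite{De}.

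\subsection{Plan of the paper}

Section \ref{scomp} proves the comparison principle for Young measures generated by entropy solutions. Section \ref{sex} deduces stability and existence. Section \ref{slim} treats the limit $m\to\infty$, Section \ref{sreac} the reaction terms, and Section \ref{ssharp} the counterexamples. The Appendix states the three standard tools (A1)--(A3) that we use.

\section{$L^1$-comparison principle and uniqueness proofs}\label{scomp}

We shall use the elementary facts
\begin{equation}\label{elem}
b(r)^2\le|r|,\qquad b(2)=1,\qquad \varphi'(r)\ge1/2\quad\text{for }|r|\ge2 .
\end{equation}
If $m_n\to m$ in $[2,\infty]$, the corresponding functions $b_n,\varphi_n,\zeta_n$ converge locally uniformly. Their derivatives converge a.e., because $\varphi_n$ is convex on $[0,\infty)$.

Functions defined on $Q$ are extended by $0$. If $v$ is an entropy solution with data $u_0,f$, then $-v$ is one with data $-u_0,-f$. When $\xi\in\C_c^\infty([0,T)\times\Omega)$, inequality \eqref{ent} is unchanged if the integrals defining $B_\psi$ and $\Phi_\psi$ start from another point, provided we keep $R_\psi=b\psi-B_\psi$.

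Fix $H\in\mathcal P$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$, and let $H_\sigma(r)=H(r/\sigma)$. Taking $\psi=H_\sigma(\cdot-\ell)$ and letting $\sigma\to0$ gives
\begin{equation}\label{kruz}
\partial_t(u-b(\ell))^++\nabla\cdot\big((u-b(\ell))^+V\big)-\Delta(p-\varphi(\ell))^+\le(f-b(\ell)d)\one_{\{v>\ell\}} .
\end{equation}
This holds, with the initial datum, in $[0,T)\times\Omega$ for all $\ell\in\R$, and in $[0,T)\times\R^N$ for $\ell\ge0$.

\subsection{Main estimates}

A sequence $(v_n)$ of entropy solutions, with exponents $m_n$, drifts $V_n$ satisfying \eqref{H} and data $u_{0n},f_n$, is called \emph{admissible} if
\[
m_n\to m,\qquad V_n\to V\text{ in }L^2,\qquad d_n\to d,\quad f_n\to f,\quad u_{0n}\to u_0\text{ in }L^1,
\]
where $V$ satisfies \eqref{H} and $u_0$ takes values in $I_m$. Constant sequences are admissible. We fix a quadratic polynomial $\omega$ with $\Delta\omega=-1$ and $\omega\ge1$ in $\Omega$.

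\begin{lemma}\label{lest}
For an admissible sequence and $K\ge2$,
\begin{gather}
\iint_{\{|v_n|<K\}}|\nabla\zeta_n(v_n)|^2\le CK,\label{E1}\\
\lim_{K\to\infty}\limsup_{n\to\infty}\Big\{\operatorname*{ess\,sup}_t\int_\Omega(|u_n(t)|-b_n(K))^++\iint_Q(|p_n|-K)^+\Big\}=0.\label{E2}
\end{gather}
The constant $C$ depends only on bounds for $\|u_{0n}\|_1$, $\|f_n\|_1$, $\|V_n\|_2$ and $\|d_n\|_1$. In particular, $(v_n)$ and $(u_n^2)$ are equi-integrable in $Q$.
\end{lemma}

\begin{proof}
We omit the index $n$. Take $\psi$ odd with $0\le\psi'\le\one_{(-K,K)}$, and let $\xi$ tend to $1$ in $Q$. We have $0\le B_\psi\le K|b|$ and $|R_\psi(T_2v)|\le2$. By \eqref{elem}, the function $R_\psi(v)-R_\psi(T_2v)$ belongs to $L^2(0,T;H^1_0)\cap L^\infty$, and its gradient is bounded by $\sqrt{2K}\,\psi'(v)|\nabla\zeta(v)|$. We integrate its product with $d$ by parts. The quantity $A=\iint\psi'(v)|\nabla\zeta(v)|^2$ then satisfies
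\[
A\le K(\|u_0\|_1+\|f\|_1)+2\|d\|_1+\sqrt{2KA}\,\|V\|_2 .
\]
Letting $\psi'$ increase to $\one_{(-K,K)}$ gives \eqref{E1}.

Next take $\psi$ odd, equal to $0$ on $[0,K]$ and to $1$ on $[2K,\infty)$, with $\psi'\le2/K$. Let $\xi$ tend to $\omega\one_{[0,t]}$. Both $|B_\psi(v)|$ and $|R_\psi(v)|$ are at most $|u|\one_{\{|v|>K\}}$. By \eqref{elem} and \eqref{E1}, $\|\nabla R_\psi(v)\|_2\le C$, and this gradient vanishes where $|v|\le K$. The same integration by parts gives
\begin{multline*}
\operatorname*{ess\,sup}_t\int_\Omega(|u(t)|-b(2K))^++\iint_Q(|p|-2K)^+\\
\le C\Big\{\int_\Omega(|u_0|-b(K))^++\|f\|_{L^1(|v|>K)}+(1+\|u\|_2)\|V\|_{L^2(|v|>K)}\Big\}.
\end{multline*}
Since $u^2\le|v|\le1+2|p|$, the choice $K=2$ bounds $\|v\|_1$ and $\|u\|_2$. Hence $|\{|v|>K\}|\le C/K$, and the last two terms tend to $0$ as $K\to\infty$, uniformly in $n$. As $n\to\infty$, the first term tends to $\int(|u_0|-b(K))^+$, with $b$ the function of the limit exponent. This tends to $0$ as $K\to\infty$ because $u_0\in I_m$.
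\end{proof}

\begin{lemma}\label{lone}
Let $(v_n)$ be admissible, $w\in L^1(\Omega;I_m)$ and $\eta>0$. There is $\delta>0$ such that, for all large $n$,
\[
\|u_n(t)-w\|_1\le\|u_n(s)-w\|_1+\eta\qquad\text{for a.e. }s<t<s+\delta .
\]
This also holds for $s=0$, with $u_n(0)=u_{0n}$.
\end{lemma}

\begin{proof}
Choose finitely many constants $c_j\in I_m$ and functions $\xi_j\in\C_c^\infty(\Omega;[0,1])$ with disjoint supports, so that $\sum_j\int|w-c_j|\xi_j\le\eta/4$ and $\int_\Omega(1-\sum_j\xi_j)$ is small. By \eqref{E2}, we can ensure that $\int_\Omega(1-\sum_j\xi_j)|u_n(t)-w|\le\eta/4$ for large $n$ and a.e.\ $t$. For large $n$ we have $c_j=b_n(\ell_{jn})$ with $\ell_{jn}$ bounded. Adding \eqref{kruz} for $v_n$ and for $-v_n$, we obtain
\[
\frac d{dt}\sum_j\int_\Omega|u_n-c_j|\xi_j\le C\int_\Omega\big(1+|v_n|+|V_n|^2+|f_n|+|d_n|\big).
\]
The right-hand side is equi-integrable in $t$, and the lemma follows.
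\end{proof}

By (A1), a subsequence of an admissible sequence generates a Young measure, represented by a function $v(t,x,\alpha)$ with $\alpha\in(0,1)$. We call $v$ a \emph{process} with exponent $m$, drift $V$ and data $u_0,f$, and we put $u=b(v)$, $p=\varphi(v)$. Brackets $\av\cdot$ denote integration in the parameters $\alpha$. Every entropy solution is a process.

Pass to the limit in \eqref{ent} with $\psi=H_\sigma(\cdot-\ell)$, dropping the left-hand side, and then let $\sigma\to0$. This shows that a process satisfies \eqref{kruz} averaged in $\alpha$. Lemma \ref{lone}, with $w=u_0$ and $s=0$, gives
\begin{equation}\label{init}
\operatorname*{ess\,lim}_{t\to0}\int_\Omega\av{|u(t)-u_0|}=0 .
\end{equation}

In the rest of this section, $v_1$ and $v_2$ are two processes with the same exponent and the same drift, and with independent parameters $\alpha,\alpha'$. The following lemma replaces an $L^\infty$ bound.

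\begin{lemma}\label{ltail}
Let $w$ be one of the functions $\pm v_i$, or the maximum of two of them. For $\xi\in\C_c^\infty((0,T)\times\R^N)$,
\[
\lim_{K\to\infty}\frac1K\int_K^{2K}b(k)\Big(\iint_Q\av{\one_{\{w>k\}}}\,\xi\,d\Big)\,dk=0 .
\]
\end{lemma}

\begin{proof}
If $m=\infty$, then $b\le1$ and this is dominated convergence. Let $m<\infty$. We first show that a process does not depend on $\alpha$. Along the generating sequence, $T_k(p_n)$ is bounded in $L^2(0,T;H^1_0)$ by \eqref{E1}, and $\partial_tu_n$ is bounded in $L^1(0,T;W^{-2,1})$. By (A2), $\av{uT_k(p)}=\av u\av{T_k(p)}$, that is,
\[
\int_0^1\!\!\int_0^1\big(u(\alpha)-u(\alpha')\big)\big(T_kp(\alpha)-T_kp(\alpha')\big)\,d\alpha\,d\alpha'=0\quad\text{for all }k .
\]
The claim follows because $r\mapsto r^m$ is strictly increasing.

Now let $G(r)=K^{-1}\int_K^{2K}b(k)\one_{\{r>k\}}dk$. Then $0\le G'\le\sqrt{2/K}$, and $G'$ is supported in $[K,2K]$. By \eqref{E1}, the functions $G(\pm v_i)$ are bounded in $L^2(0,T;H^1_0)$ uniformly in $K$. So is $G(w)$, which is one of them or a maximum of two. Since $G(w)$ vanishes where $w\le K$,
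\[
\Big|\iint_QG(w)\,\xi\,d\Big|=\Big|\iint_QV\cdot\nabla(\xi G(w))\Big|\le C\|V\|_{L^2(w>K)}\to0.\qedhere
\]
\end{proof}

\subsection{Doubling of variables}

For $k\ge0$ define, in $(0,T)\times\R^N$,
\[
\mu^1_k=\av{-\partial_t(u_1-b(k))^+-\nabla\cdot\big((u_1-b(k))^+V\big)+\Delta(p_1-\varphi(k))^++(f_1-b(k)d)\one_{\{v_1>k\}}} .
\]
Define $\mu_k^2$ in the same way with $(-v_2,-f_2)$ in place of $(v_1,f_1)$. By \eqref{kruz}, these are nonnegative Radon measures carried by $Q\cup\Sigma$.

Fix $k>0$ and $a\in\{-k,0\}$. Put $\bar v_i=\max(a,\min(v_i,k))$, $\bar u_i=b(\bar v_i)$ and $\bar p_i=\varphi(\bar v_i)$. With $v_1$ evaluated at $z=(t,x)$ and $v_2$ at $z'=(s,y)$, set
\begin{align*}
U&=(\bar u_1-\bar u_2)^+,\qquad P=(\bar p_1-\bar p_2)^+,\\
W&=(b(k)d-f_1)(z)\,\one_{\{v_1>k>v_2\}}+(f_2-b(a)d)(z')\,\one_{\{v_1>a>v_2\}},\\
F&=[\bar u_1-\bar u_2,f_1(z)-f_2(z')]_++b(k)|d(z)-d(z')|+W .
\end{align*}
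A \emph{kernel} is a function $0\le\rho\in\C_c^\infty(\R^N)$ with integral $1$, and $\rho_\eps=\eps^{-N}\rho(\cdot/\eps)$. We consider two situations.
\begin{itemize}
\item[(I)] $a=-k$, $O\Subset\Omega$ is open, and $\rho$ is any kernel.
\item[(B)] $a=0$, $O$ is a neighbourhood of a boundary point, and $x+\eps\operatorname{supp}\rho\subset\Omega$ for all $x\in O\cap\overline\Omega$ and all small $\eps>0$.
\end{itemize}
Since $\Omega$ is Lipschitz, every boundary point admits a pair $(O,\rho)$ as in (B).

\begin{lemma}\label{ldouble}
In both situations, for $0\le\xi\in\C_c^\infty((0,T)\times O)$ and small $\eps$,
\begin{multline}\label{D}
0\le\int_0^T\!\!\int_\Omega\!\int_\Omega\av{U(\partial_t\xi+V\cdot\nabla\xi)+P\Delta\xi+F\xi}\rho_\eps(y-x)\,dy\,dx\,dt\\
+C_\eps(\xi)+\mu_k^1(\xi)+\mu^2_{|a|}(\xi_\eps).
\end{multline}
Here $s=t$, the functions $\xi$ and $V$ are evaluated at $(t,x)$, $\xi_\eps(t,y)=\int_\Omega\xi(t,x)\rho_\eps(y-x)dx$, and
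\[
C_\eps(\xi)=\int_0^T\!\!\int_\Omega\!\int_\Omega\xi\av U\Big\{(V(t,y)-V(t,x))\cdot\nabla\rho_\eps(y-x)+d(t,x)\rho_\eps(y-x)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\theta(z,z')=\xi(t,x)\rho_\eps(y-x)\varrho_\delta(s-t)$, where $\varrho_\delta$ is a mollifier in time. For $z\in Q$, the function $\theta(z,\cdot)$ has compact support in $Q$.

\emph{Step 1.} We first work with the $n$-th terms of the two generating sequences, and omit $n$. Their exponents may differ, so we write $\zeta_1$ and $\zeta_2$. We apply \eqref{ent} twice:
\begin{itemize}
\item to $v_1$, with $\psi=H_\sigma(\cdot-\bar v_2(z'))$ and the test function $\theta(\cdot,z')$;
\item to $v_2$, with $\psi=-H_\sigma(\bar v_1(z)-\cdot)$ and the test function $\theta(z,\cdot)$.
\end{itemize}
The first choice is allowed in (B), because there $\bar v_2\ge0$ and so $\psi(0)=0$. We start the integrals defining $B_\psi,\Phi_\psi$ from $\bar v_2(z')$ and from $\bar v_1(z)$, respectively. We integrate each inequality in the other variable over $Q$, and add them.

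The sum of the left-hand sides is at least
\[
2\iint_{Q\times Q}H_\sigma'(\bar v_1-\bar v_2)\,\nabla_x\zeta_1(\bar v_1)\cdot\nabla_y\zeta_2(\bar v_2)\,\theta=-2\iint_{Q\times Q}S_\sigma(\bar v_1,\bar v_2)\,\nabla_x\!\cdot\!\nabla_y\theta,
\]
where
\[
S_\sigma(r,r')=\int_a^r\!\!\int_{r'}^kH_\sigma'(\lambda-\lambda')\,\zeta_1'(\lambda)\,\zeta_2'(\lambda')\,d\lambda'\,d\lambda .
\]
To obtain this identity, integrate by parts in $x$ and then in $y$. In (B) the first integration leaves no boundary term, because $\int_0^{\bar v_1}H_\sigma'(\lambda-\bar v_2)\zeta_1'(\lambda)d\lambda$ belongs to $H^1_0(\Omega)$ as a function of $x$.

The resulting inequality contains no derivative of the solutions. By Lemma \ref{lest} and (A1) we may let $n\to\infty$. From now on $v_1,v_2$ are the processes, and $\zeta_1=\zeta_2=\zeta$.

\emph{Step 2.} Let $\sigma\to0$. Since $(\zeta')^2=\varphi'$, we have $S_\sigma(\bar v_1,\bar v_2)\to P$. For the two choices of $\psi$, the quadruple $(B_\psi,\Phi_\psi,\psi,R_\psi)$ tends respectively to
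\begin{gather*}
\big(U+(u_1-b(k))^+,\ \ P+(p_1-\varphi(k))^+,\ \ \one_{\{v_1>\bar v_2\}},\ \ \bar u_2\one_{\{v_1>\bar v_2\}}\big),\\
\big(U+(b(a)-u_2)^+,\ \ P+(\varphi(a)-p_2)^+,\ \ -\one_{\{v_2<\bar v_1\}},\ \ -\bar u_1\one_{\{v_2<\bar v_1\}}\big).
\end{gather*}
With $I=\one_{\{\bar v_1>\bar v_2\}}$, we have
\[
\one_{\{v_1>\bar v_2\}}=I+\big(\one_{\{v_1>k\}}-\one_{\{v_1>k>v_2\}}\big),\qquad
\one_{\{v_2<\bar v_1\}}=I+\big(\one_{\{v_2<a\}}-\one_{\{v_1>a>v_2\}}\big).
\]
On the support of the first parenthesis $\bar u_2=b(k)$, and on that of the second $\bar u_1=b(a)$. Moreover,
\[
I\big(f_1(z)-f_2(z')-\bar u_2d(z)+\bar u_1d(z')\big)+W\le Ud(z)+F .
\]
Collecting terms, we obtain
\begin{multline*}
0\le\iint_{Q\times Q}\Big\langle U\big(\partial_t+\partial_s+V(z)\cdot\nabla_x+V(z')\cdot\nabla_y+d(z)\big)\theta+P\,(\nabla_x+\nabla_y)^2\theta+F\theta\Big\rangle\\
+\mu_k^1\Big(\int_Q\theta\,dz'\Big)+\mu^2_{|a|}\Big(\int_Q\theta\,dz\Big).
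\end{multline*}

\emph{Step 3.} The operators $\partial_t+\partial_s$ and $\nabla_x+\nabla_y$ act only on the factor $\xi$ of $\theta$. Also, $\int_Q\theta\,dz'=\xi$ on $Q\cup\Sigma$, and $\int_Q\theta\,dz\to\xi_\eps$ uniformly as $\delta\to0$. We let $\delta\to0$, using the continuity of translations in $L^1$, and Fatou's lemma for the upper semicontinuous term $[\cdot,\cdot]_+$. This gives \eqref{D}.
\end{proof}

\begin{proposition}[Kato's inequality up to the boundary]\label{pkato}
In $\D'((0,T)\times\R^N)$,
\begin{equation}\label{kato}
\partial_t\av{(u_1-u_2)^+}+\nabla\cdot\big(\av{(u_1-u_2)^+}V\big)-\Delta\av{(p_1-p_2)^+}\le\av{[u_1-u_2,f_1-f_2]_+}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the commutator.} Write $DV=\nabla V\,dx\,dt+M|D^sV|$, where $|D^sV|$ is a finite measure on $Q$. By \eqref{H}, $\operatorname{tr}\nabla V=d$, and $\operatorname{tr}M=0$ holds $|D^sV|$-a.e. Put $y=x+\eps h$. The segment from $x$ to $y$ lies in $\Omega$, so that, as measures in $x$,
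\[
\frac{V(t,x+\eps h)-V(t,x)}\eps=\int_0^1DV(t,x+\lambda\eps h)\,h\,d\lambda .
\]
The contribution of $\nabla V$ to the right-hand side converges to $\nabla V(t,x)h$ in $L^1$. Next, $\av U$ is bounded, and along a subsequence it converges a.e.\ to its value at $y=x$, which does not depend on $h$. Since $\int\nabla V\,h\cdot\nabla\rho(h)\,dh=-d$, this contribution cancels the term containing $d$ in $C_\eps$. Using $0\le U\le2b(k)$ for the singular part, we get
\[
\limsup_{\eps\to0}C_\eps(\xi)\le2b(k)\int_Q\xi\,\Lambda(M,\rho)\,d|D^sV|,\qquad\Lambda(M,\rho)=\int|Mh\cdot\nabla\rho(h)|\,dh .
\]
From now on $U,P,F$ are evaluated at $z'=z$. Let
\[
\K_{a,k}=\partial_t\av U+\nabla\cdot(\av UV)-\Delta\av P\quad\text{in }\D'((0,T)\times\R^N).
\]
The functions $\xi_\eps$ are bounded, vanish on $\Sigma$, and converge to $\xi$ at every point of $Q$. Letting $\eps\to0$ in \eqref{D}, we find in both situations
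\begin{equation}\label{loc}
\K_{a,k}\le\av F+2b(k)\Lambda(M,\rho)|D^sV|+\mu^1_k+\one_Q\,\mu^2_{|a|}\quad\text{in }(0,T)\times O .
\end{equation}

\emph{Step 2: the interior.} By (I), $\K_{-k,k}$ is a Radon measure in $Q$, and \eqref{loc} holds in $Q$ for every kernel. We now use Alberti's argument (see \cite{Am}). If $\operatorname{tr}M=0$, then $\rho^L(h)=L^{-1}\int_0^L\rho(e^{sM}h)\,ds$ is a kernel, and
\[
Mh\cdot\nabla\rho^L(h)=\frac{\rho(e^{LM}h)-\rho(h)}L .
\]
Hence $\Lambda(M,\rho^L)\le2/L$. Take a countable family of kernels that is $\C^1$-dense among the kernels supported in each ball $\{|h|\le j\}$. The infimum of $\Lambda(M,\cdot)$ over this family is $0$ for every traceless $M$. Therefore
\begin{equation}\label{glob}
\K_{-k,k}\le\av F+\mu^1_k+\mu^2_k\quad\text{in }Q .
\end{equation}

\emph{Step 3: the boundary.} By (B), $\K_{0,k}$ is a Radon measure near $\Sigma$. On the right-hand side of \eqref{loc}, only $\mu_k^1$ can charge $\Sigma$. Hence $\one_\Sigma\K_{0,k}\le\mu^1_k$.

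Let $\K_{-k,0}$ be the analogous distribution for the truncation to $[-k,0]$. Applying the last inequality to the pair $(-v_2,-v_1)$ gives $\one_\Sigma\K_{-k,0}\le\mu_k^2$. Now $U$ and $P$ are the integrals of $b'$ and $\varphi'$ over $\{r\in[a,k]:v_2<r<v_1\}$. Consequently $\K_{-k,k}=\K_{-k,0}+\K_{0,k}$, and \eqref{glob} holds in all of $(0,T)\times\R^N$.

\emph{Step 4: removing the truncation.} Test \eqref{glob} with $\xi\ge0$, average over $k\in(K,2K)$, and let $K\to\infty$. By dominated convergence, $\K_{-k,k}$ and the first term of $\av F$ tend to the two sides of \eqref{kato}. All the terms of $\mu_k^i(\xi)$ and of $\iint\av W\xi$ that do not contain $b(k)d$ tend to $0$. The remaining terms tend to $0$ by Lemma \ref{ltail}, since for a.e.\ $k$
\[
\one_{\{v_1>k>v_2\}}=\one_{\{\max(v_1,v_2)>k\}}-\one_{\{v_2>k\}},\qquad
\one_{\{v_1>-k>v_2\}}=\one_{\{\max(-v_1,-v_2)>k\}}-\one_{\{-v_1>k\}}.\qedhere
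\]
\end{proof}

\begin{corollary}\label{cuniq}
Two processes satisfy \eqref{contr}, averaged in $\alpha,\alpha'$, for a.e.\ $t$. If they have the same data, they are independent of $\alpha,\alpha'$ and equal.
\end{corollary}

\begin{proof}
For the first claim, test \eqref{kato} with functions of $t$ alone and use \eqref{init}. If the data agree, it follows that $u_1(z,\alpha)=u_2(z,\alpha')$ a.e. Then \eqref{kato} reduces to $-\Delta\av{(p_1-p_2)^+}\le0$. Testing with $\chi(t)\omega(x)$, $\chi\ge0$, gives $p_1\le p_2$. By symmetry $p_1(z,\alpha)=p_2(z,\alpha')$ a.e.
\end{proof}

\section{Stability and existence proofs}\label{sex}

\begin{lemma}\label{lcont}
Every entropy solution satisfies $u\in\C([0,T];L^1(\Omega))$ and $u(0)=u_0$.
\end{lemma}

\begin{proof}
Let $E$ be the set of Lebesgue points of $u:(0,T)\to L^1(\Omega)$. By the equation, $t\mapsto u(t)$ has a continuous extension from $E$ to $[0,T]$ with values in $\D'(\Omega)$. In view of \eqref{init}, it suffices to prove that $\{u(t):t\in E,\ t>\tau\}$ is relatively compact in $L^1(\Omega)$ for each $\tau>0$.

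Let $\eta>0$. By \eqref{E2}, there is $k$ such that $\int(|u(t)|-b(k))^+\le\eta$ on $E$. There is also $\xi_0\in\C_c^\infty(\Omega;[0,1])$ such that $\int(1-\xi_0)|u(t)|\le\eta$ on $E$. Apply \eqref{D} in situation (I), with $v_1=v_2=v$, an even kernel and $\xi=\chi(t)\xi_0(x)$. Put
\[
e_\eps(t)=\int_\Omega\!\int_\Omega(\bar u(t,x)-\bar u(t,y))^+\xi_0(x)\rho_\eps(y-x)\,dy\,dx .
\]
We write out $\mu_k^1$ and $\mu_k^2$ from their definitions, and bound the integrand of $C_\eps$ at time $t$ by $C_k(|DV(t)|(\Omega)+\|d(t)\|_1)$. This gives
\[
e_\eps(t)\le e_\eps(s)+\int_\Omega(|u(s)|-b(k))^++\int_s^tg\qquad(s<t,\ s,t\in E),
\]
where $g\in L^1(0,T)$ does not depend on $\eps$.

Choose finitely many $s_j\in E$ such that each $t>\tau$ has some $s_j<t$ with $\int_{s_j}^tg\le\eta$. Since $e_\eps(s_j)\to0$, we have $e_\eps(t)\le3\eta$ for small $\eps$, uniformly in $t>\tau$. The kernel is even, so $\int\xi_0|\bar u(t)-\rho_\eps*\bar u(t)|\le2e_\eps(t)+O(\eps)$. Thus $u(t)$ is within $C\eta$ of the relatively compact family $\{\xi_0\,\rho_\eps*\bar u(t)\}$. This proves total boundedness.
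\end{proof}

In particular, the restriction of an entropy solution to $(\tau,T)$ is an entropy solution with initial datum $u(\tau)$.

\begin{proposition}[Stability]\label{pstab}
Let $(v_n)$ be admissible. Then $v_n\to v$ in $L^1(Q)$ and $u_n\to u$ in $\C([0,T];L^1(\Omega))$, where $v$ is the entropy solution of the limit problem.
\end{proposition}

\begin{proof}
By Corollary \ref{cuniq}, all the processes generated by subsequences coincide with one function $v(t,x)$. Hence $v_n\to v$ in $L^1(Q)$. By \eqref{E1}, $\zeta_n(T_kv_n)\rightharpoonup\zeta(T_kv)$ in $L^2(0,T;H^1_0)$. The right-hand side of \eqref{ent} converges and the left-hand side is lower semicontinuous. So $v$ is an entropy solution.

Let $t_n\to t$ in $[0,T]$. It remains to show that $u_n(t_n)\to u(t)$. Along a subsequence, $u_n(s)\to u(s)$ for a.e.\ $s$ and for $s=0$. Apply Lemma \ref{lone} with $w=u(t)$; by Lemma \ref{lcont} it now holds for all times. If $t=0$, take $s=0$. Otherwise take such an $s<t$, close enough to $t$ that $\|u(s)-u(t)\|_1\le\eta$. In both cases $\limsup\|u_n(t_n)-u(t)\|_1\le2\eta$.
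\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{twp}}]
Uniqueness, \eqref{contr} and continuity in time follow from Corollary \ref{cuniq} and Lemma \ref{lcont}.

Let $u$ be a weak solution. Suppose first that $\psi'$ vanishes near $0$. Then $\psi(v)$ is a Lipschitz function of $p$, and by (A3) we may test the equation with $\psi(v)\xi$. We have $u\nabla\psi(v)=\nabla R_\psi(v)$, with $R_\psi(v)$ and $\Phi_\psi(v)$ in $L^2(0,T;H^1_0)$. Therefore
\begin{align*}
\iint_Q\nabla p\cdot\nabla(\psi(v)\xi)&=\iint_Q\psi'(v)|\nabla\zeta(v)|^2\xi-\Phi_\psi(v)\Delta\xi,\\
\iint_QuV\cdot\nabla(\psi(v)\xi)&=\iint_QB_\psi(v)V\cdot\nabla\xi-R_\psi(v)\,\xi\,d .
\end{align*}
This gives \eqref{ent}, with equality. For a general $\psi$, take $\psi_j$ of the previous kind with $\psi_j(0)=\psi(0)$ and $\psi_j'\uparrow\psi'$ outside $0$. Monotone convergence gives \eqref{ent}. With $\xi\to1$ it also gives $\zeta(T_kv)\in L^2(0,T;H_0^1)$.

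We turn to existence. Cover $\overline\Omega$ by finitely many sets $O_i$ as in (I) or (B), with kernels $\rho^i$ and a partition of unity $(\chi_i)$. Mollify the fields
\[
\sum_i\chi_i(x)\int V(t,x+\eps h)\rho^i(h)\,dh
\]
in time. This produces smooth fields $V_n$ on $\overline Q$ with $V_n\to V$ in $L^2$ and $d_n\to d$ in $L^1$. Let $m<\infty$, and approximate the data by bounded ones. Weak solutions of the approximate problems exist by (A3). They form an admissible sequence, so Proposition \ref{pstab} gives an entropy solution. For $m=\infty$, apply Proposition \ref{pstab} with $m_n=n$.
\end{proof}

\section{The limit as $m\to\infty$}\label{slim}

We write $p_m=u_m^m$.

\subsection{Compatible data}

Assume $|u_0|\le1$, and let $(u,p)$ be the entropy solution with exponent $\infty$ and data $u_0,f$. By Proposition \ref{pstab}, $u_m\to u$ in $\C([0,T];L^1(\Omega))$ and $p_m\to p$ in $L^1(Q)$. The gradients are handled through the following form of the complementarity relation.

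\begin{lemma}\label{lcompl}
For every odd $h\in\mathcal P$,
\[
\iint_Qh'(p)|\nabla p|^2=\iint_Q\big(fh(p)-|h(p)|\,d\big).
\]
\end{lemma}

\begin{proof}
By \eqref{kruz} with $\ell=K+1$, the distribution $\Delta(p-K)^++(f-d)\one_{\{p>K\}}$ is a nonnegative measure on $(0,T)\times\R^N$. Its mass is $\iint_{\{p>K\}}(f-d)$. The same holds for $(-p,-f)$. Hence $\lambda_K=\Delta(p-T_Kp)$ is a measure on $Q$, and $|\lambda_K|(Q)\to0$ as $K\to\infty$. The equation reads
\[
\partial_tu=A_K+\lambda_K,\qquad A_K(w)=\iint_Q(uV-\nabla T_Kp)\cdot\nabla w+fw .
\]
Let $\chi\in\C_c^\infty((0,T);[0,1])$ and $w=\chi h(p)$. Put $w_\delta(t)=\delta^{-1}\int_{t-\delta}^tw$, for small $\delta$ of either sign. Approximating $w_\delta$ by smooth functions, we get
\[
\Big|\iint_Q\frac{u(t+\delta)-u(t)}\delta\,w(t)-A_K(w_\delta)\Big|\le\|h\|_\infty|\lambda_K|(Q).
\]
Since $|u|\le1$ and $uw=|w|$, we have $(u(t+\delta)-u(t))w(t)\le0$. Letting $\delta\to0^+$ and $\delta\to0^-$ gives $|A_K(w)|\le\|h\|_\infty|\lambda_K|(Q)$. Finally, $u\nabla h(p)=\nabla|h(p)|$. So for large $K$,
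\[
A_K(w)=\iint_Q\chi\big(fh(p)-|h(p)|d-h'(p)|\nabla p|^2\big).
\]
Let $K\to\infty$, and then $\chi\to1$.
\end{proof}

For odd $h\in\mathcal P$, take $\psi=h\circ\varphi$ and $\xi\to1$ in \eqref{ent}, with exponent $m$. We obtain
\begin{equation}\label{en}
\iint_Qh'(p_m)|\nabla p_m|^2\le\int_\Omega\int_0^{u_{0m}}h(r^m)\,dr+\iint_Q\Big(f_mh(p_m)-d\int_0^{p_m}r^{1/m}h'(r)\,dr\Big).
\end{equation}
The first term on the right is at most $C\int(|u_{0m}|-1)^++C/m$, which tends to $0$. The second tends to $\iint(fh(p)-|h(p)|d)$.

Put $G(r)=\int_0^r\sqrt{h'}$. Lemma \ref{lcompl} gives $\limsup\|\nabla G(p_m)\|_2\le\|\nabla G(p)\|_2$. Hence $G(p_m)\to G(p)$ strongly in $L^2(0,T;H^1_0)$. If $h'=1$ on $[-k,k]$, then $T_k\circ G=T_k$. Therefore $T_k(p_m)\to T_k(p)$ strongly in the same space.

Now assume that $d^-\in L^\infty(Q)$. Use \eqref{en} with $h'\le1$ and $h=0$ on $[-K,K]$. The right-hand side is at most $E_m+\iint(|f_m|+C|u_m|)|h(p_m)|$. We apply the inequalities of Poincar\'e and Young, and let $h$ tend to $r-T_k(r)$ with $k=K$. This gives
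\[
\|\nabla(p_m-T_Kp_m)\|_2^2\le2E_m+C\iint_{\{|p_m|>K\}}(f_m^2+u_m^2).
\]
Since $(u_m^2)$ is equi-integrable, both assertions of item 3 follow.

\subsection{General data}

\begin{proof}[\textbf{End of the proof of Theorem \ref{tlim}}]
Suppose first that $u_{0m}=u_0\in L^\infty(\Omega)$ and $f_m=f$. For $s\in[s_0,1]$ set
\[
t_m(s)=\frac{s^m-s_0^m}m,\qquad Z_m(s)=s\,u_m(t_m(s)),\qquad V_m(s)=s^{m-1}V(t_m(s)).
\]
Then $Z_m$ is the entropy solution of
\[
\partial_sZ_m-\Delta Z_m^m+\nabla\cdot(Z_mV_m)=Z_m/s+s^mf(t_m(s)),\qquad Z_m(s_0)=s_0u_0 .
\]
Indeed, for weak solutions this is a change of variables. The general case follows from the approximation used for Theorem \ref{twp} and from Proposition \ref{pstab}, at fixed $m$.

We have $dt_m=s^{m-1}ds$ and $t_m\le1/m$. Hence $\|V_m\|_2$, $\|\nabla\cdot V_m\|_1$ and $\|s^mf(t_m)\|_1$ are bounded by the corresponding norms of $V$, $d$ and $f$ on $(0,1/m)\times\Omega$. All three tend to $0$.

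Let $Y_m$ be the entropy solution with exponent $m$, drift $V_m$, initial datum $s_0u_0$ and source $Z/s$, where $Z$ solves \eqref{Z}. By Proposition \ref{pstab}, $Y_m\to Z$ in $\C([s_0,1];L^1)$. By \eqref{contr},
\[
\|Z_m(s)-Z(s)\|_1\le o(1)+\frac1{s_0}\int_{s_0}^s\|Z_m-Z\|_1 .
\]
Gronwall's lemma now gives $u_m(t_m(1))=Z_m(1)\to\M u_0$ in $L^1(\Omega)$.

We restart the equation at time $t_m(1)$. The shifted drifts, divergences and sources, extended by zero, converge in the norms required for admissibility. Since $|\M u_0|\le1$, Proposition \ref{pstab} gives $u_m(\cdot+t_m(1))\to u$ uniformly in $L^1(\Omega)$. As $u$ is continuous, $u_m\to u$ in $\C([\tau,T];L^1(\Omega))$.

When $V=0$ and $f=0$, the limit is the stationary solution $(\M u_0,0)$. So $\M u_0=\lim u_m(t)$ in that case, for any $t>0$. It follows that $\M$ does not depend on $s_0$, that it is an $L^1$-contraction, and that $\M u_0=u_0$ if $|u_0|\le1$. We extend $\M$ to $L^1(\Omega)$ by continuity.

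For general $u_{0m}\to u_0$ and $f_m\to f$, compare $u_m$ with the solution whose data are $T_j(u_0)$ and $f$. By \eqref{contr}, which is uniform in $m$, letting $j\to\infty$ gives $u_m\to u$ in $\C([\tau,T];L^1(\Omega))$. Finally, $u_m(\tau)\to u(\tau)$ and $|u(\tau)|\le1$. The compatible case, applied on $(\tau,T)$, gives the assertions on the pressure.
\end{proof}

\section{Reaction-diffusion case}\label{sreac}

Let $g:Q\times\R\to\R$ be a Carath\'eodory function. We assume that, for some $\lambda\ge0$ and $g_0\in L^1(Q)$,
\begin{equation}\tag{G}\label{G}
|g(\cdot,r)|\le g_0+\lambda|r|,\qquad r\mapsto g(\cdot,r)-\lambda r\ \text{ is nonincreasing}.
\end{equation}

\begin{theorem}
Assume \eqref{H} and \eqref{G}. For $2\le m\le\infty$ and $u_0\in L^1(\Omega;I_m)$, problem \eqref{P} with $f=g(\cdot,u)$ has a unique entropy solution. If $u_{0m}\to u_0$ in $L^1(\Omega)$, then items 1 and 2 of Theorem \ref{tlim} hold for these solutions.
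\end{theorem}

\begin{proof}
By \eqref{G}, $[r-r',g(\cdot,r)-g(\cdot,r')]_+\le\lambda(r-r')^+$. So \eqref{contr} and Gronwall's lemma give uniqueness.

For $j>\lambda$, let $g_j(\cdot,r)=\inf_{r'}\{g(\cdot,r')+j|r-r'|\}$. These functions are $j$-Lipschitz in $r$, satisfy the growth bound in \eqref{G}, and increase to $g$ locally uniformly in $r$. Banach's theorem gives a solution $u^{(j)}$ for each $g_j$. By \eqref{contr} and Gronwall's lemma, the sequence $u^{(j)}$ is nondecreasing and bounded in $L^1(Q)$. It therefore converges in $L^1(Q)$ to some $u$, and $g_j(\cdot,u^{(j)})\to g(\cdot,u)$ in $L^1(Q)$. Proposition \ref{pstab} gives existence.

Now let $u$ be the solution with exponent $\infty$ and datum $\M u_0$. Let $w_m$ be the solution with exponent $m$, datum $u_{0m}$ and the fixed source $g(\cdot,u)$. By Theorem \ref{tlim} and the bound on $\|w_m(t)\|_1$, we have $w_m\to u$ in $L^1(Q)$. Moreover,
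\[
\|u_m(t)-w_m(t)\|_1\le\lambda\int_0^t\|u_m-w_m\|_1+2\|g(\cdot,w_m)-g(\cdot,u)\|_{L^1(Q)} .
\]
Hence $u_m\to u$ and $g(\cdot,u_m)\to g(\cdot,u)$ in $L^1(Q)$. We conclude by Theorem \ref{tlim} with $f_m=g(\cdot,u_m)$.
\end{proof}

\section{Counterexamples}\label{ssharp}

\subsection{A drift whose divergence is a measure}

Let $\Omega=(-1,4)$, $T=2$, $u_0=3/5$ and $f=0$. The idea is to expand alternate thin stripes one after the other. Diffusion fills the first stripes at the expense of the second ones. The density then drops, the diffusion becomes negligible, and the resulting oscillation is frozen.

Let $\mathcal G$ be the set of bounded functions $\gamma(t,y)\ge0$ that vanish outside $(0,1)^2$ and whose two marginals equal $1$ on $(0,1)$. For $\gamma\in\mathcal G$ put
\[
X(t,y)=y+2\int_0^t\!\!\int_0^y\gamma,\qquad V_\gamma(t,x)=2\int\gamma(t,y)\one_{\{X(t,y)<x\}}\,dy .
\]
Then $X$ is the flow of $V_\gamma$. Its Jacobian $J=\partial_yX$ lies in $[1,3]$, and $J=3$ for $t\ge1$ and $0<y<1$. We have $0\le V_\gamma\le2$, and $\partial_xV_\gamma=2\gamma/J\ge0$ at the point $x=X(t,y)$. In particular \eqref{H} holds.

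Let $u_m^\gamma$ be the corresponding solution. By \eqref{kruz}, $0\le u^\gamma_m\le3/5$. So the limit given by Theorem \ref{tlim} has zero pressure, and it solves the continuity equation with the Lipschitz field $V_\gamma$. It equals $3/(5J)$ along the flow. With $D=(1,2)\times(0,3)$, we deduce that for fixed $\gamma$
\begin{equation}\label{fifth}
u_m^\gamma\to1/5\quad\text{in }L^1(D).
\end{equation}

\begin{lemma}\label{lstripes}
Let $\gamma\in\mathcal G$, and let $\mathcal N$ be a weak-$*$ neighbourhood of $V_\gamma$ in $L^\infty(Q)$. There are $\gamma_m\in\mathcal G$ with $V_{\gamma_m}\in\mathcal N$ and
\[
\liminf_{m\to\infty}\|u_m^{\gamma_m}-1/5\|_{L^1(D)}\ge1/320 .
\]
\end{lemma}

\begin{proof}
\emph{Construction.} Divide $(0,1)$ into intervals $I_i$ of equal length $h$. Suppose that $\gamma'\in\mathcal G$ has the same integral as $\gamma$ on each square $I_i\times I_j$. Then the two flows, which are uniformly Lipschitz, differ by at most $Ch$. For smooth $\xi$ we have
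\[
\iint_QV_\gamma\,\xi=2\iint\gamma(t,y)\int_{X(t,y)}^4\xi(t,x)\,dx\,dy\,dt ,
\]
and so $|\iint(V_\gamma-V_{\gamma'})\xi|\le C_\xi h$. We fix $h$ so small that $V_{\gamma'}\in\mathcal N$ for every such $\gamma'$.

Split $I_j$ into intervals $A_{ij}$ of length $\iint_{I_i\times I_j}\gamma$. Split each nonempty $A_{ij}$ into $2n$ equal stripes, where
\[
n=\lceil2^mm^{-1/4}\rceil .
\]
Let $\gamma_m=2/h$ on the product of the first half of $I_i$ with the odd stripes of $A_{ij}$, and on the product of the second half of $I_i$ with the even stripes. Let $\gamma_m=0$ elsewhere. Then $\gamma_m\in\mathcal G$, and it has the same integral as $\gamma$ on each square.

Write $u=u_m^{\gamma_m}$ and $p=u^m$, and let $X,V$ be associated with $\gamma_m$. Fix $A=A_{ij}$, and let $t_*$ be the midpoint of $I_i$. Below, constants may depend on $h$ and $A$, but not on $m$.

\emph{Step 1: estimates.} We have $|\partial_x\zeta(v)|^2\ge mu^{m-1}|\partial_xu|^2$ and $|\partial_xp|^2\le mu^{m-1}|\partial_x\zeta(v)|^2$. So \eqref{E1} gives
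\begin{equation}\label{diss}
\iint_Q|\partial_x(u-\tfrac14)^+|^2\le C\frac{4^m}m\le Cn^2m^{-1/2},\qquad\iint_Q|\partial_xp|^2\le Cm\big(\tfrac35\big)^m\to0 .
\end{equation}
Test the equation with the function $\xi$ defined by $\xi(t,X(t,y))=\xi_0(y)$, where $\xi_0$ is a fixed Lipschitz approximation of $\one_A$. It satisfies $\partial_t\xi+V\partial_x\xi=0$. The second estimate in \eqref{diss} then shows that $\int_{X(t,A)}u(t)\to\frac35|A|$, uniformly in $t$.

\emph{Step 2: many stripes are filled.} By \eqref{diss}, there is $s_m\in(t_*-m^{-1/4},t_*)$ such that
\[
\int_\Omega|\partial_x(u(s_m)-\tfrac14)^+|^2\le Cn^2m^{-1/4}.
\]
Call a \emph{cell} the image under $X(s_m,\cdot)$ of an odd stripe of $A$ together with the next even stripe. The $n$ cells have the same length $(2+o(1))|A|/n$. By Step 1, the mean of $u(s_m)$ over their union tends to $0.3$.

Since $u\le0.6$, the function $u(s_m)$ exceeds $0.27$ somewhere in at least $(1/11-o(1))n$ cells. If it also takes a value below $0.25$ in such a cell, that cell contributes at least $cn$ to the last integral. This happens for only $o(n)$ cells. So, for large $m$, there are at least $n/12$ cells on which $u(s_m)\ge1/4$ everywhere.

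\emph{Step 3: these stripes stay filled.} Let $0\le\xi_0\le1$ be a sum of smooth bumps, supported in the odd stripes of these cells and equal to $1$ on their middle halves, with $|\xi_0''|\le Cn^2$. Again define $\xi(t,X(t,y))=\xi_0(y)$. The map $X(t,\cdot)$ is affine on each stripe, so $|\partial_x^2\xi|\le Cn^2$. On the support of $\xi$ we have $\partial_xV\le4/h$, and $\partial_xV=0$ after time $t_*$. Inequality \eqref{kruz} for $-u$ reads
\[
\partial_t(\tfrac14-u)^++\partial_x\big((\tfrac14-u)^+V\big)-\partial_x^2(4^{-m}-p)^+\le\tfrac14\partial_xV .
\]
Testing with $\xi$ from time $s_m$ on, we get
\[
\int_\Omega(\tfrac14-u(t))^+\xi(t)\le Cn^24^{-m}+Cm^{-1/4}\to0,\quad\text{uniformly in }t\ge s_m .
\]
For $t\ge1$ we have $\int\xi(t)\ge3\cdot\frac n{12}\cdot\frac{|A|}{4n}=\frac{|A|}{16}$. Therefore
\[
\int_{X(t,A)}|u(t)-\tfrac15|\ge\Big(\frac14-\frac15\Big)\frac{|A|}{16}-o(1).
\]
We sum over the finitely many $A_{ij}$, whose lengths add up to $1$, and integrate over $t\in(1,2)$.
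\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tsharp}, item 1}]
Let $\mathcal V$ be the weak-$*$ closure of $\{V_\gamma:\gamma\in\mathcal G\}$ in $L^\infty(Q)$. It is compact and metrizable. Its elements are nondecreasing in $x$, take values in $[0,2]$, and vanish for $x<0$. By (A3), weak solutions exist for each of them.

Fix $m$ and $\gamma$, and let $V_j\to V_\gamma$ in $\mathcal V$. We claim that any weak solutions $u_j$ with exponent $m$ and drifts $V_j$ converge to $u_m^\gamma$ in $L^2(Q)$. By the energy identity in (A3), $u_j^m$ is bounded in $L^2(0,T;H^1_0)$. The monotonicity argument in the proof of Lemma \ref{ltail} then gives strong convergence in $L^2(Q)$ along a subsequence. The limit is a weak solution with drift $V_\gamma$, so it equals $u_m^\gamma$ by Theorem \ref{twp}.

For $L\in\mathbb N$, consider the set of $V\in\mathcal V$ for which there are integers $m,m'\ge L$ such that all weak solutions with these exponents satisfy
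\[
\|u_m-u_{m'}\|_{L^1(D)}>1/400 .
\]
Let $\mathcal O_L$ be the interior of this set. Take $\gamma_m$ from Lemma \ref{lstripes} with $m$ large, and then choose $m'$ by applying \eqref{fifth} to $\gamma_m$. The claim above shows that $V_{\gamma_m}\in\mathcal O_L$. Thus $\mathcal O_L$ is dense in $\mathcal V$. By Baire's theorem, some $V$ belongs to every $\mathcal O_L$. For this drift, no sequence $(u_m)$ of weak solutions is a Cauchy sequence in $L^1(Q)$.
\end{proof}

\subsection{A drift whose $BV$ norm is not integrable in time}

\begin{proof}[\textbf{Proof of Theorem \ref{tsharp}, item 2}]
For $j\ge1$, let $w_j=1/2$ at the points of $(0,1)^2$ where the integer part of $2^jx_1$ is even, and $w_j=0$ elsewhere. Put $u_0=w_1$ and $t_j=1-2^{1-j}$.

Consider the squares of side $2^{-j}$ that are stacked in $(0,1)^2$ and centred on the lines $x_1=(2i+1)2^{-j}$. For $t_j<t<t_{j+1}$, define in each of them
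\[
V=2^{j+1}\nabla^\perp\max(|y_1|,|y_2|)^2,
\]
where $y$ is the position relative to the centre. Set $V=0$ elsewhere. This field is bounded and divergence-free, and $|DV(t)|(\Omega)\le C2^j\le C'/(1-t)$. Between times $t_j$ and $t_{j+1}$, its measure-preserving flow turns each square by half a turn. This carries $w_j$ to $w_{j+1}$.

Let $w$ be the transported density. Every function of $w$ solves the continuity equation. Hence $(w,0)$ is the entropy solution with exponent $\infty$ on $(0,T')$, for every $T'<1$. By Theorem \ref{tlim}, any weak solutions satisfy $u_m(t)\to w(t)$ for $t<1$. By (A3), $u_m\in\C([0,1];L^1(\Omega))$. If the convergence were uniform on $[0,1)$, then $w(t)$ would have a limit in $L^1$ as $t\to1$. This is impossible, since $\|w_{j+1}-w_j\|_1=1/4$ for all $j$.
\end{proof}

\section{Appendix}

We state here the standard results used above.

\medskip\noindent\textbf{(A1) Young measures} (see \cite{DiP,EGH}). Let $(v_n)$ be bounded in $L^1(Q)$. There are a subsequence and a function $v\in L^1(Q\times(0,1))$ such that
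\[
G(v_n)\rightharpoonup\int_0^1G(v(\cdot,\alpha))\,d\alpha\quad\text{weakly in }L^1(Q)
\]
whenever $G$ is continuous and $G(v_n)$ is equi-integrable. If $v$ does not depend on $\alpha$, then $v_n\to v$ in measure. Given two such sequences, the pair $(v_{1n}(z),v_{2n}(z'))$ generates $(v_1(z,\alpha),v_2(z',\alpha'))$ on $Q\times Q$, as one checks on products $G_1(v_{1n})G_2(v_{2n})$.

\medskip\noindent\textbf{(A2) Products of weak limits} (\cite[Lemma 5.1]{Li}). Let $g_n\rightharpoonup g$ in $L^2(Q)$, with $\partial_tg_n$ bounded in $L^1(0,T;W^{-2,1}(\Omega))$. Let $h_n\rightharpoonup h$ in $L^2(0,T;H^1_0(\Omega))$. Then $g_nh_n\to gh$ in $\D'(Q)$.

\medskip\noindent\textbf{(A3) Weak solutions} (see \cite{AL,CW,Br}). Let $u$ be a weak solution with $L^1$ data. Let $h$ be bounded, nondecreasing and Lipschitz, and put $\eta(r)=\int_0^rh(s^m)\,ds$. If $\xi\in\C_c^\infty([0,T)\times\R^N)$ and $h(p)\xi\in L^2(0,T;H^1_0)$, then
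\[
\iint_Q(\nabla p-uV)\cdot\nabla(h(p)\xi)-fh(p)\xi=\iint_Q\eta(u)\,\partial_t\xi+\int_\Omega\eta(u_0)\,\xi(0).
\]
If $V$, $u_0$ and $f$ are bounded, a weak solution exists. In that case every weak solution belongs to $\C([0,T];L^{m+1}(\Omega))$ and satisfies
\[
\frac1{m+1}\frac d{dt}\int_\Omega|u|^{m+1}+\int_\Omega|\nabla p|^2=\int_\Omega(uV\cdot\nabla p+fp).
\]

\end{document}
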